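# Chains with a reference string: exact conditions for perfect simulation and regeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider variable length memory chains whose context extends $\ell(k)$ symbols beyond the last occurrence of a reference string, when this occurrence lies at distance $k$. Gallo proved that they can be perfectly simulated if $\ell$ grows at a small enough exponential rate. We replace this hypothesis by necessary and sufficient conditions, one for finite windows and one for infinite windows. When the first fails, the stationary chain need not be unique, provided the alphabet has two letters whose probabilities are not bounded below. This proviso cannot be dropped: for the binary extension of the renewal chain, the threshold for uniqueness is larger by a factor of exact order $\log k$.

*Keywords:* variable length memory chains, perfect simulation, regeneration, phase transition.

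## 1. Introduction

We study chains on a countable alphabet whose memory is governed by a fixed string $w$. If the last occurrence of $w$ ended $k$ steps ago, the law of the next symbol is determined by these $k$ symbols, the occurrence itself and the $\ell(k)$ symbols before it. Each letter of $w$ has probability at least $\epsilon$ after any past. Gallo (2011) introduced this class, together with a coupling from the past (CFTP) algorithm. His main theorem says that the algorithm succeeds, even on right-infinite windows, if
$$\limsup_{k\to\infty}\frac{\log \ell(k)}{k}<C_\epsilon:=-\frac1{|w|}\log(1-\epsilon^{|w|}).\tag{1}$$

Three questions remain. For which $\ell$ does the algorithm stop? For which $\ell$ does it succeed on infinite windows, the property behind the regeneration scheme? Could another algorithm do better?

Theorem 4.1 gives a series test for nondecreasing $\ell$. If the series diverges, the algorithm stops on every alphabet. If it converges, two extra letters suffice to produce two stationary chains. So no weaker hypothesis that ignores the alphabet, as (1) does, can work for any CFTP algorithm.

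Theorem 4.2 shows, for every alphabet and every $\ell$, that the full conclusion of Gallo's theorem holds throughout the class if and only if $\sum_k\ell(k)\pi_k<\infty$. Here $\pi_k$ is the survival probability of an explicit Markov chain with $|w|$ states.

The last two theorems cover small alphabets. Uniqueness can fail on every alphabet once $\ell(k)\pi_k\ge C\log k$. On two letters, with $|w|=1$, it holds whenever $\ell(k)\pi_k\le c\log k$.

Section 2 gives the definitions and Section 3 discusses earlier work. The results are stated in Section 4 and proved in Sections 5 to 8.

## 2. Basic definitions

Let $A$ be a countable alphabet with at least two letters, and write $a_m^n=a_m\ldots a_n$. Fix a string $w=w_1\ldots w_d$, a finite set $\mathcal E\subset A$ containing its letters, and $\epsilon>0$ such that
$$\lambda:=1-\epsilon\,\#\mathcal E>0 .$$

### 2.1. Context trees with a reference string

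For a past $x=x_{-\infty}^{-1}$, let $m=\inf\{k\ge0:x_{-k-d}^{-k-1}=w\}$. Given $\ell:\mathbb N\to\mathbb N$, the *context* of $x$ is its suffix of length $m+d+\ell(m)$, or $x$ itself if $m=\infty$. We put
$$k(t):=\inf\{k:\ell(k)>t\}\in\mathbb N\cup\{\infty\}.$$
This function is nondecreasing and tends to infinity.

A measurable family $p(\cdot|v)$ of probabilities on $A$, indexed by the contexts, is *admissible* if $p(a|v)\ge\epsilon$ for all $a\in\mathcal E$ and all $v$. A stationary chain is *compatible* with $p$ if the law of $X_0$ given the past is $p(\cdot|v)$, where $v$ is the context of that past.

Cutting a sequence after each occurrence of $w$, overlaps allowed, divides it into *gaps*. Under a stationary compatible law conditioned on an occurrence ending at time $0$, the gaps form a stationary sequence. Its law determines the original one, by Kac's formula.

**Observation 2.1.** Let $\mu$ be a stationary law such that $\mu(ua)\ge\epsilon\mu(u)$ for all finite strings $u$ and $a\in\mathcal E$, and $\mu(ua)=\mu(u)p(a|v)$ for all $a\in A$ whenever $u$ ends with a context $v$. Then $m<\infty$ almost surely, so $\mu$ is compatible. On a finite alphabet, any Cesàro limit of the chain run from a fixed past satisfies these conditions, so a compatible chain exists.

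### 2.2. Avoiding the reference string

The *state* of a past is the largest $i<d$ such that it ends with $w_1^i$. Let $\delta(i,a)\le d$ be the length of the longest prefix of $w$ which is a suffix of $w_1^ia$. This is the automaton of Knuth, Morris and Pratt (1977). Let $a^*(i)$ minimize $\delta(i,\cdot)$. If $A\ne\mathcal E$, we take for $a^*(i)$ a fixed letter outside $\mathcal E$. The *greedy* family is given, in state $i$, by
$$p^*(a|i)=\epsilon\,\mathbf 1\{a\in\mathcal E\}+\lambda\,\mathbf 1\{a=a^*(i)\}.$$
Let $\pi_k(i)$ be the probability that the resulting Markov chain $i\mapsto\delta(i,a)$ has not reached $d$ after $k$ steps. Put $\pi_k=\pi_k(0)$ and $\pi_\infty=0$. Under $p^*$ the gaps are i.i.d., and we call their length $G^*$.

**Lemma 2.1.**

(a) *For any admissible $p$ and any past, the probability that no occurrence of $w$ ends in the next $k$ steps is at most $\pi_k$.*

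(b) *$\pi_{k+1}\ge\lambda\pi_k$ and $\pi_{k+d}\le(1-\epsilon^d)\pi_k$.*

(c) *$\mathbb P(k<G^*\le k+d)\ge c_0\pi_k$ for some constant $c_0>0$.*

*Proof.* The greedy chain moves up by at most one unit per step. Started from $i<i'$, it must visit $i'$ before $d$, so $\pi_k(i)\ge\pi_k(i')$. Hence $a^*(i)$ maximizes $\pi_k(\delta(i,\cdot))$. An admissible law differs from $p^*$ only in the allocation of the mass $\lambda$, and (a) follows by induction on $k$.

For (b), note that $a^*(i)$ never completes $w$, and that the next $d$ symbols spell $w$ with probability at least $\epsilon^d$.

For (c), take $a\neq w_1$ in $\mathcal E$, or $a=a^*(0)$ if $\mathcal E=\{w_1\}$. Writing $a^d$ after $w$ leads to state $0$. It creates no new occurrence, since one ending after $i\le d$ letters would force $w$ to have period $i$ and to end with $a^i$, hence $w_1=a$. So $\mathbb P(G^*>k)\ge(\epsilon\wedge\lambda)^d\pi_k$. Given $G^*>k$, the gap ends within $d$ further steps with probability at least $\epsilon^d$. ∎

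## 3. Discussion and examples

### 3.1. Earlier conditions

The closest earlier result is that of Gallo and Garcia (2013, Theorem 4.1 and Corollary 5.2). They bound the distance to the last occurrence of $w$ by its maximum over all ways of filling the sites whose symbol is not *spontaneous*, that is, not drawn independently of the past. For $|w|=1$, this already gives regeneration when $\sum_k\ell(k)(1-\epsilon)^k<\infty$, and perfect simulation when $\ell(k)\le c(1-\epsilon)^{-k}$ with $c$ small.

More flexible algorithms are due to De Santis and Piccioni (2012), Garivier (2015), and De Santis, Laxa and Löcherbach (2025). Ferreira, Gallo and Paccaut (2020) give conditions on context lengths which ensure uniqueness for positive kernels. For the present class, these works provide sufficient conditions only.

### 3.2. Examples

Take $w=2$ and $\mathcal E=\{2\}$, so that $\pi_k=(1-\epsilon)^k$. Let $\ell(k)=\lfloor c(1-\epsilon)^{-k}\rfloor$, which violates (1) for every $c>0$. We show that the algorithm stops for all admissible $p$ exactly when
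$$c\le c^*:=\frac{-\log(1-\epsilon)}{\epsilon^2(1-\epsilon)}.$$
With three or more letters, uniqueness can fail for every $c>c^*$. With two letters, it holds for all $c$.

For longer strings, even the exponent improves. Take $A=\mathcal E=\{1,2\}$ and $w=121$. Then $\pi_k\asymp z^k$, where $z$ is the largest root of $z(z-1+\epsilon)^2=\epsilon^2(1-\epsilon)$. The critical exponent is $-\log z\sim\epsilon^2/2$ as $\epsilon\to0$, whereas $C_\epsilon\sim\epsilon^3/3$. Maximizing over fillings also gives the order $\epsilon^3$, since writing $1$ between two spontaneous $1$'s and $2$ elsewhere creates no new occurrence. The gain arises because a chain cannot anticipate the spontaneous symbols.

## 4. Perfect simulation algorithm and statement of the results

We recall Gallo's algorithm. Let $(U_i)_{i\in\mathbb Z}$ be i.i.d. uniform on $[0,1[$. Split $[0,1-\lambda[$ into intervals of length $\epsilon$ labelled by $\mathcal E$. Let $Z_i$ be the label of the interval containing $U_i$, and $Z_i=\star$ if $U_i\ge1-\lambda$. For each context $v$, split $[1-\lambda,1[$ into intervals of lengths $p(a|v)-\epsilon\mathbf 1\{a\in\mathcal E\}$, $a\in A$.

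The *construction from time $k$* treats $i=k,k+1,\ldots$ in turn. If $Z_i\ne\star$, it puts $X_i=Z_i$. If $Z_i=\star$ and $X_k^{i-1}$ ends with a context $v$, it reads $X_i$ from $U_i$ and the partition of $v$. Otherwise it fails. Let $\mathcal L(k,n)$ be the event that it does not fail up to time $n$, and put
$$\theta[m,n]:=\sup\{k\le m:\mathcal L(k,n)\text{ holds}\},\qquad m\le n\le+\infty .$$
We say that *the algorithm stops* if $\theta[m,n]>-\infty$ a.s. for all finite windows. The construction from $\theta[m,n]$ is then a sample of the unique stationary compatible chain (Comets, Fernández and Ferrari, 2002; Gallo, 2011).

The gaps of the sequence $(Z_i)$ are i.i.d. Let $G$ be the length of one of them and $M$ the position of its last star, with $M=0$ if it has none. Fix $\gamma^*>0$ with $\mathbb Ee^{2\gamma^*G}<\infty$. For large $k$, there is a unique $\gamma_k\in\,]0,\gamma^*]$ such that
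$$\mathbb E\big[e^{\gamma_kG};\,M\le k\big]=1,\tag{2}$$
and $\gamma_k$ decreases to $\gamma_\infty:=0$. Put $\gamma_k=\gamma^*$ for the finitely many other $k$, and
$$\Gamma(n):=\sum_{t=0}^{n-1}\gamma_{k(t)} .$$

**Theorem 4.1** (Perfect simulation). *Let $\ell$ be nondecreasing.*

(i) *If $\sum_ne^{-\Gamma(n)}=\infty$, the algorithm stops for every admissible $p$.*

(ii) *If $\sum_ne^{-\Gamma(n)}<\infty$ and $A\ne\mathcal E$, it does not stop for some admissible $p$. If moreover $\#(A\setminus\mathcal E)\ge2$, some admissible $p$ has two distinct stationary compatible chains.*

For general $\ell$, part (i) can be applied to $k\mapsto\max_{j\le k}\ell(j)$.

**Corollary 4.1** (Critical constant). *In the first example of Section 3.2, the series diverges if and only if $c\le c^*$.*

**Theorem 4.2** (Regeneration). *For arbitrary $A$ and $\ell$, the following are equivalent:*

(a) *$\sum_k\ell(k)\pi_k<\infty$;*

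(b) *for every admissible $p$, $\theta[0,+\infty]>-\infty$ almost surely;*

(c) *for every admissible $p$, $\mathbb E|\theta[0,0]|<\infty$.*

*Moreover, the algorithm stops for every admissible $p$ if $\ell(k)\pi_k\le1/2$ for all large $k$.*

By Lemma 2.1(b), condition (1) implies (a).

**Theorem 4.3** (Phase transition on every alphabet). *There is $C=C(A,\mathcal E,w,\epsilon)$ such that, if $\ell(k)\pi_k\ge C\log k$ for all large $k$, some admissible $p$ has two distinct stationary compatible chains.*

**Theorem 4.4** (Two letters). *Let $A=\{1,2\}$, $w=2$ and $0<c<1/(240\log(e/\epsilon))$. If $\ell(k)(1-\epsilon)^k\le c\log k$ for all large $k$, every admissible $p$ has exactly one stationary compatible chain. Its finite windows can be sampled exactly by an algorithm which a.s. reads finitely many transition probabilities.*

On every alphabet, therefore, the critical size of $\ell(k)\pi_k$ for uniqueness lies between a constant and a multiple of $\log k$. Both extremes occur.

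## 5. Proof of Theorem 4.1

We reduce the problem to the survival probability of a killed random walk, which we then compute within a factor $2$.

### 5.1. Simplification of the problem

Let $q_n=\mathbb P(\mathcal L(1,n))$ for $1\le n\le\infty$, and $q_0=1$. The next lemma holds for any $\ell$.

**Lemma 5.1.** *The algorithm stops if and only if $\theta[0,0]>-\infty$ a.s., and if and only if $\sum_nq_n=\infty$. Each of the conditions $\mathbb E|\theta[0,0]|<\infty$ and $\mathbb P(\theta[0,+\infty]>-\infty)=1$ is equivalent to $q_\infty>0$.*

*Proof.* Let $j<k\le n$. If the construction from $j$ reaches $k-1$, it then reproduces the construction from $k$ for as long as the latter does not fail. Hence
$$\mathcal L(k,n)\cap\mathcal L(j,n)=\mathcal L(k,n)\cap\mathcal L(j,k-1).\tag{3}$$
Put $f_i=\mathbb P(\theta[0,0]=1-i)$. This event depends only on $U_{1-i}^0$, so (3) gives $q_n=\sum_{i=1}^nf_iq_{n-i}$. By renewal theory, $\sum_if_i=1$ if and only if $\sum_nq_n=\infty$, and $q_\infty=1/\mathbb E(1-\theta[0,0])$.

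If $\theta[0,0]$ is a.s. finite, iterating $k\mapsto\theta[k-1,k-1]$ from $k=n+1$ and using (3) gives arbitrarily small $k$ for which $\mathcal L(k,n)$ holds. Finally, $\mathcal L(k,+\infty)$ a.s. holds for no $k$ if $q_\infty=0$. By ergodicity, it a.s. holds for infinitely many $k<0$ if $q_\infty>0$. ∎

Let $\bar q_n$ be the probability that every star $i\le n$ satisfies $m_i+d+\ell(m_i)\le i-1$, where $m_i$ is the distance to the last occurrence of $w$ in $Z_1^{i-1}$. The condition fails if there is no such occurrence. Occurrences in $Z$ are occurrences in $X$ and $\ell$ is nondecreasing, so
$$q_n\ge\bar q_n,\quad\text{with equality if }p(a|v)=\epsilon\text{ for all }a\in\mathcal E\text{ and all }v.\tag{4}$$
If $Z_{t+1}^{t+d}=w$, the stars of the following gap all satisfy the condition exactly when this gap has $M\le k(t)$.

### 5.2. A killed random walk

Let $(G_j,M_j)$ be independent copies of $(G,M)$, and put $S_0=t$ and $S_j=S_{j-1}+G_j$. Let $r(t,n)$ be the probability that $M_{j+1}\le k(S_j)$ for all $j$ with $S_j<n$.

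**Lemma 5.2.** *There is $t_0$ such that $\frac12\le e^{\Gamma(n)-\Gamma(t)}r(t,n)\le1$ whenever $t_0\le t\le n$.*

*Proof.* Fix $n$. The function $g(t)=\gamma_{k(t)}\mathbf 1\{t<n\}$ is nonincreasing. Put $h(t)=e^{\Gamma(n)-\Gamma(t\wedge n)}r(t,n)$. Then $h(t)=1$ for $t\ge n$, while for $t<n$
$$h(t)=\mathbb E\big[e^{g(t)+\dots+g(t+G-1)}\,h(t+G);\ M\le k(t)\big].$$
The exponent lies between $Gg(t+G)$ and $Gg(t)$. For large $t$, (2) shows that the total weight in this average lies in $[1-\eta_t,1]$, where
$$\eta_t=\mathbb E\big[Ge^{\gamma^*G}(g(t)-g(t+G))\big].$$
By telescoping, $\sum_{s\ge t}\eta_s\le\gamma_{k(t)}\mathbb E[G^2e^{\gamma^*G}]$. This is at most $1/2$ for $t\ge t_0$, with $t_0$ independent of $n$. Backward induction gives $1-\sum_{s\ge t}\eta_s\le h(t)\le1$. ∎

### 5.3. Proof of the theorem

Take $t_0$ to be a multiple of $d$. Requiring $Z_1^{t_0+d}=ww\ldots w$ gives, for $n\ge t_0$,
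$$\bar q_n\ge\epsilon^{t_0+d}r(t_0,n)\ge\tfrac12\epsilon^{t_0+d}e^{-\Gamma(n)} .$$
With (4) and Lemma 5.1, this proves (i).

Let $T$ be the first $t\ge t_0$ with $Z_{t+1}^{t+d}=w$, and start the walk at $T$. If $n\ge t_0$ and $Z_{n+1}^{2n}$ contains $w$, all gaps with $S_j<n$ end by time $2n$. Hence
$$\bar q_{2n}\le(1-\epsilon^d)^{\lfloor n/d\rfloor}+e^{-\Gamma(n)}\,\mathbb Ee^{\Gamma(T)} .$$
The expectation is finite, because $\Gamma(t)=o(t)$ and $T$ has an exponential tail. Since $\bar q_n$ is monotone, $\sum e^{-\Gamma(n)}<\infty$ implies $\sum\bar q_n<\infty$. If $A\neq\mathcal E$, the equality case of (4) can occur, and then $\mathbb P(\theta[0,0]=-\infty)>0$.

Now let $b,b'$ be distinct letters outside $\mathcal E$. Give mass $\epsilon$ to each letter of $\mathcal E$. Give the remaining mass to $b'$ if the context contains $b'$, and to $b$ otherwise. Replacing every star of $(Z_i)_{i\in\mathbb Z}$ by $b$ yields one stationary compatible chain.

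For a second one, compute $L_i=m_i+d+\ell(m_i)$ in the two-sided sequence $Z$. Draw an arrow from each star $i$ to every star of $[i-L_i,i-1]$. Replace a star by $b'$ if it starts an infinite path of arrows, and by $b$ otherwise. The symbol at $i$ is a function of $U_{-\infty}^i$, and a star becomes $b'$ exactly when its context contains $b'$. So this chain is also stationary and compatible.

It remains to see that $b'$ appears. Suppose $\theta[0,0]=-\infty$, so that $0$ is a star. Let $S$ be the set of stars reachable from $0$, including $0$. If $S$ were finite, the intervals $[i-L_i,i]$, $i\in S$, would have as union an interval $[k,0]$. Every star of $[k,0]$ would lie in $S$, and $\mathcal L(k,0)$ would hold. Thus $S$ is infinite, and König's lemma gives an infinite path from $0$. ∎

*Proof of Corollary 4.1.* Put $\rho=1-\epsilon$. Here $G$ is geometric and $M=G-1$. Expanding (2) gives $\gamma_k=\epsilon\rho^{k+1}(1+O(k\rho^k))$. Therefore
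$$\Gamma(\ell(k))=\sum_{j=1}^k\gamma_j\,(\ell(j)-\ell(j-1))+O(1)=c\epsilon^2\rho\,k+O(1),$$
and the series behaves as $\sum_k\rho^{-k}e^{-c\epsilon^2\rho k}$. ∎

## 6. Proof of Theorem 4.2

We have $\sum_k\ell(k)\pi_k=\sum_{t\ge0}\sum_{k:\ell(k)>t}\pi_k$. By Lemma 2.1(b), the inner sum lies between $\pi_{k(t)}$ and $d\epsilon^{-d}\pi_{k(t)}$. So (a) is equivalent to $\sum_t\pi_{k(t)}<\infty$.

Run the chain from a fixed past with $U_1,U_2,\ldots$. It agrees with the construction from time $1$ until the latter fails. Condition on $Z_1^{t_0+d}=ww\ldots w$, where $t_0$ is a large multiple of $d$. For $t\ge t_0$, let $F_t$ be the event that $X_{t+1}^{t+d}=w$ and that the next gap is longer than $k(t)$. If no $F_t$ with $t<n$ occurs, then $\mathcal L(1,n)$ holds.

When $X_{t+1}^{t+d}=w$, the events $F_s$ with $s<t$ are decided by time $t+d$. Lemma 2.1(a) thus gives, for $t_0\le n<n'\le\infty$,
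$$\mathbb P\Big(\bigcup_{n\le t<n'}F_t\ \Big|\ \text{no }F_t\text{ with }t<n\Big)\le\sum_{n\le t<n'}\pi_{k(t)}.\tag{5}$$
Under (a), taking $n=t_0$ and $n'=\infty$ shows that $q_\infty>0$. Then (b) and (c) follow from Lemma 5.1.

If $\ell(k)\pi_k\le1/2$ for large $k$, then $\pi_{k(t)}\le1/(2t)$ for large $t$, and (5) is at most $1/2$ when $n'=2n$. Hence $q_{2^jt_0}\ge\epsilon^{t_0+d}2^{-j}$ and $\sum q_n=\infty$.

Finally, suppose that (a) fails and take $p=p^*$. The gaps, marked with their stars, are i.i.d. Let $R_j$ be the largest value of $\ell(m)$ at a star of the $j$th gap, or $0$ if it has none. By Lemma 2.1(c),
$$\mathbb P(R_j>t)\ge\lambda\,\mathbb P(G^*>k(t))\ge\lambda c_0\pi_{k(t)} .$$
So $\mathbb ER_j=\infty$, and $\limsup R_j/j=\infty$ a.s. The $j$th gap starts at time $O(j)$, so the construction a.s. fails. Thus $q_\infty=0$, and (b) and (c) fail. ∎

## 7. Proof of Theorem 4.3

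A bit will be handed down from long gaps to shorter ones by majority votes. A gap signals by ending early, which prevents it from serving as a longer gap, so signals must be rare. Each level will therefore signal only when its bit differs from a bit that the receiver already knows.

### 7.1. The construction

Fix an integer $B\ge12$ with $B>2\lambda^{-d-1}$. Put $T_j=B^j$, $D=4B$ and $C_1=8d\epsilon^{-d}$. We shall choose a large $K$, put $C=C_1K$, and then choose a large $j_0$.

For $j\ge j_0$, let $k'_j$ be the least $k$ with $\pi_k\le K(\log j)/T_j$. By Lemma 2.1(b), $\pi_{k'_j}\ge\lambda K(\log j)/T_j$, $k'_{j+1}>k'_j+d$ and $k'_j\ge j$. By Lemma 2.1(c), we can pick $k_j\in[k'_j,k'_j+d[$ with $\mathbb P(G^*=k_j+1)\ge c_0\pi_{k'_j}/d$. The hypothesis gives $\ell(k_j)\ge C_1T_j$.

A gap *visits level $j$* if it is longer than $k_j$ and is in state $d-1$ after $k_j$ symbols. Let $\nu_j$ be the probability of this under $p^*$. Then
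$$N_j:=T_j\nu_{j+1}\ge\frac{c_0\lambda}{dB}\,K\log j.\tag{6}$$

Index the gaps by integers. We define bits $b_j(t)$ by induction on $j$. Put $b_j\equiv0$ for $j<j_0$, and for $j\ge j_0$
$$v_{j+1}(u)=\mathbf 1\{\text{gap }u\text{ visits }j+1\}\Big(\mathbf 1\{\text{it has length }k_{j+1}+1\}-\epsilon-\frac\lambda4\Big)\big(1-2b_{j-1}(u)\big),$$
$$\sigma_j(s)=\mathbf 1\Big\{\sum_{u=s-T_j}^{s-1}v_{j+1}(u)>0\Big\},\qquad b_j(t)=\max_{t-T_j<s\le t}\sigma_j(s).$$
By induction, $b_j(t)$ is a function of the $3T_j$ gaps preceding $t$.

For $j>j_0$, level $j$ is *mute* at $t$ if these $3T_j$ gaps have total length above $C_1T_j$. It is *on* at $t$ if it is not mute and $b_j(t)\ne b_{j-2}(t)$. Let $p$ be equal to $p^*$, except that when a gap visits a level which is on, mass $\lambda/2$ is moved from $a^*(d-1)$ to $w_d$ for the next symbol. Since $\ell(k_j)\ge C_1T_j$, this is an admissible family.

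Let $\mathcal F_u$ be generated by the gaps before $u$. A level which is on at most halves the probabilities of the letters that do not end the gap. So, if $n$ levels below $j+1$ are on,
$$2^{-n}\nu_{j+1}\le\mathbb P(\text{gap }u\text{ visits }j+1\,|\,\mathcal F_u)\le\nu_{j+1}.\tag{7}$$
If level $j+1$ is not mute, then
$$\mathbb E[v_{j+1}(u)|\mathcal F_u]=\frac\lambda4\,(2b_{j+1}(u)-1)\,\mathbb P(\text{gap }u\text{ visits }j+1\,|\,\mathcal F_u).\tag{8}$$

For $J>j_0$ and $\beta\in\{0,1\}$, define $p^{J,\beta}$ in the same way, but with $b_j\equiv\beta$ for $j\ge J$. It is Markov of finite order, uses a fixed finite subalphabet, and agrees with $p$ when $m<k_J$. Let $\mu^{J,\beta}$ be a stationary law for it. We work with its stationary sequence of gaps.

### 7.2. Errors are rare

A time $s$ is a *$j$-error* if $b_{j+1}$ is constant on $[s-T_j,s[$ and this constant differs from $\sigma_j(s)$. The *$j$-block* of index $q$ is $[qT_j,(q+1)T_j[$. It is *faulty* if it contains a $j$-error.

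**Lemma 7.1.** *For $j_0\le j<J$, the $j$-block $q$ is faulty with probability at most $j^{-4}$, conditionally on $\mathcal F_{(q+1-D)T_j}$.*

*Proof.* We use induction on $j$. Let $I$ be the union of the $j$-blocks $q-1$ and $q$. We discard three events, each of conditional probability at most $j^{-5}$.

*Muteness.* Each gap length is conditionally dominated by $d$ times a geometric variable of mean $\epsilon^{-d}$. By Chebyshev's inequality, we may discard the event that the $4T_{j+1}$ gaps of blocks $q+1-D,\ldots,q$ have total length above $C_1T_{j+1}$. Then level $j+1$ is never mute in $I$.

*Interference from lower levels.* For $j_0\le i<j$, let $y_i$ be the proportion of faulty blocks among the $n_i=2B^{j-i}$ $i$-blocks of $I$. Put $\alpha_i=D2^{i-j}+i^{-2}$. If $y_i\ge\alpha_i$, some residue class modulo $D$ contains $a=\lceil\alpha_in_i/D\rceil\ge8(j-i)$ faulty blocks. By the induction hypothesis and successive conditioning, this has probability at most
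$$\binom{n_i}{a}i^{-4a}\le(eDi^{-2})^a\le i^{-8(j-i)}\le(j-1)^{-8}.$$
Discarding the union of these events, we have $\sum_iy_i\le D+1$.

Call an $i$-block *quiet* if $b_i$ and $b_{i+1}$ take one and the same value on it and at the instant before it. Let $x_i$ be the proportion of non-quiet $i$-blocks in $I$, with $x_j:=1$.

An $i$-block is quiet if neither it nor its predecessor is faulty and $b_{i+1}$ is constant on it and its two predecessors. Runs of $1$'s of $b_{i+1}$ have length at least $T_{i+1}$. So $b_{i+1}$ changes at most twice in an $(i+1)$-block, and never in a quiet one. Counting the first two $i$-blocks of $I$ separately, we get
$$x_i\le B^{i-j}+2y_i+\frac6B\,x_{i+1}.$$
Summing gives $\sum_{j_0\le i<j}x_i\le4D+7$.

Level $i$ can be on only if $b_i\ne b_{i-1}$ or $b_{i-1}\ne b_{i-2}$. Hence, on any window of length $T_j$ in $I$, the average number of levels below $j+1$ which are on is at most $C_2:=16D+30$.

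*Noise.* Put $c_1=\lambda2^{-C_2}/8$. Consider a window of length $T_j$ in $I$ on which $b_{j+1}$ is constant. By (7), (8) and Jensen's inequality, $\sum_u\mathbb E[v_{j+1}(u)|\mathcal F_u]$ over this window has the sign of $2b_{j+1}-1$ and modulus at least $2c_1N_j$.

The partial sums over $I$ of $v_{j+1}(u)-\mathbb E[v_{j+1}(u)|\mathcal F_u]$ form a martingale. Its increments are bounded by $2$ and its total conditional variance by $V=2N_j$. By the inequality of Freedman (1975), such a martingale reaches modulus $z$ with probability at most $2\exp(-z^2/(2V+4z))$. For $z=c_1N_j$ and $K$ large, (6) makes this at most $j^{-5}$.

Outside the three events, block $q$ contains no $j$-error. Since $3j^{-5}\le j^{-4}$, the induction is complete. ∎

### 7.3. Proof of the theorem

Let $j_0\le j<J$. If $b_j(t)\ne\beta$, then $\sigma_j(s)\neq\beta$ for some $s\in\,]t-T_j,t]$. Either $s$ is a $j$-error, or $b_{j+1}(t')\ne\beta$ for some $t'\in\,]t-2T_j,t[$.

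Since $b_J\equiv\beta$, iteration shows that $b_{j_0}(t)\ne\beta$ forces a $j$-error in $]t-2T_j,t]$ for some $j_0\le j<J$. This interval meets at most three $j$-blocks, so
$$\mathbb P(b_{j_0}(t)\ne\beta)\le3\sum_{j\ge j_0}j^{-4}\le\frac14 .$$

Let $\mu^\beta$ be a weak limit point of $\mu^{J,\beta}$ as $J\to\infty$. It is compatible with $p$ by Observation 2.1. The event that $w$ ends at time $0$ and that the next gap has $b_{j_0}\ne\beta$ is a union of cylinders. Therefore $\mu^\beta(b_{j_0}\ne\beta\,|\,w\text{ ends at }0)\le1/4$, and $\mu^0\ne\mu^1$. ∎

## 8. Proof of Theorem 4.4

On two letters, the remote past can influence a gap only by ending it, and this happens once per gap. We deduce that, at most scales and uniformly in the past, the exact length of a long gap is soon forgotten. This lets us couple two chains for most of the time.

Notation is local to this section, and $\|\mu-\nu\|=\sup_S|\mu(S)-\nu(S)|$.

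### 8.1. Simplification of the problem

Put $\rho=1-\epsilon$. Enlarging $\ell$ enlarges the class, so we assume $\ell(k)=\lceil\rho^{-k}(C+c\log(k+1))\rceil$ with $C\ge1$.

Let $Y_t$ be the number of $1$'s in gap $t$. Given the past and $Y_t\ge k$, the probability that $Y_t=k$ is $\epsilon+\rho\kappa_k$, where $\kappa_k\in[0,1]$ is a function of $Y_{t-\ell(k)}^{t-1}$. Take independent variables $\bar Y_t$ and $V_{t,k}$, with $\mathbb P(\bar Y_t\ge k)=\rho^k$ and $V_{t,k}$ uniform on $[0,1[$. The *true rule* is
$$K_t=\inf\{k:V_{t,k}<\kappa_k\},\qquad Y_t=\bar Y_t\wedge K_t .$$
Put $D_t=\ell(K_t)$ if $K_t\le\bar Y_t$, and $D_t=0$ otherwise. We run this rule for $t\ge0$ from an arbitrary fixed past, and write $\mathcal F_t$ for the history before $t$.

Let $N$ be an integer, and put
$$r=22N,\qquad R=2^r,\qquad L=\lceil(e/\epsilon)^{240N}\rceil .$$
All inequalities below are for large $N$. We have $\sup_k\rho^k(\ell(k)\wedge n)\le c\log\log n+O(1)$ as $n\to\infty$. By the choice of $c$, this supremum is at most $N$ for $0<n\le4^L$, a range which covers every use below. Conditioning on $K_t$ for the first bound, we obtain
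$$\mathbb E[D_t\wedge n\,|\,\mathcal F_t]\le N,\qquad\mathbb P(\ell(\bar Y_t)>n)\le N/n.\tag{9}$$

### 8.2. An auxiliary process

The *auxiliary rule* at time $t\ge0$ replaces $\kappa_k$ by $0$ whenever $\ell(k)>t/2$. It reads only the $Y_u$ with $u\ge t/2$. It thus defines a law $Q$ on sequences $(Y_t)_{t\ge0}$ which does not depend on the past. Applied to the same history, the two rules compare as follows.

* They give the same value unless $2D_t>t$, an event of conditional probability at most $2N/t$.
* They give the same probability to each $y$ with $\ell(y)\le t/2$.
* Given also the $V_{t,k}$, the likelihood ratio of the true rule to the auxiliary one, at the value $Y_t$, is $1/\epsilon$ if $2D_t>t$ and $1$ otherwise.

For a horizon $H$ and $0\le s<H$, let $\xi_s$ be the number of $t\in[s,H[$ with $2D_t>t-s$. Apply the third property with time origin $s$, and average over the $V_{t,k}$. For any $\Phi\ge0$,
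$$\mathbb E\big[\Phi(Y_s^{H-1});\,\xi_s\le a\big]\le\epsilon^{-a}\,\mathbb E_Q\Phi(Y_0^{H-1-s}).\tag{10}$$

Likewise, by convexity, the conditional law of $Y_s^{H-1}$ given $Y_0^{s-1}$ has mean relative entropy at most $\log(1/\epsilon)\,\mathbb E\xi_s$ with respect to $Q$. This quantity therefore bounds the mutual information $I(Y_0^{s-1};Y_s^{H-1})$. By (9), $\sum_s\mathbb E\xi_s\le2HN$.

The function
$$\mathcal I(g):=\sum_{t\ge0}I(Y_t;Y_{t+g}^{H-1}\,|\,Y_0^{t-1})$$
is nonincreasing. The chain rule, summed over $s$, gives
$$\sum_{i\ge0}2^i\,\mathcal I(2^i)\le2\sum_{g\ge1}\mathcal I(g)\le4HN\log(1/\epsilon).\tag{11}$$

### 8.3. Long gaps are forgotten at most scales

Let $r\le j\le L$ and $2^j\le t<2^{j+1}$. Put $\mathcal T_t=(Y_u:t+2^{j-r}\le u<2R2^j)$ and
$$\Delta_t=\big\|Q(\mathcal T_t\in\cdot\,|Y_{\le t})-Q(\mathcal T_t\in\cdot\,|Y_{<t})\big\|,\qquad\chi_t=\mathbf 1\{\ell(Y_t)>t/2\},$$
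$$\psi_t=\mathbb E_Q[\chi_t\Delta_t\,|\,Y_{<t}],\qquad\Psi_j=\sum_{2^j\le t<2^{j+1}}\psi_t .$$
The conditional laws are defined for every history by running the auxiliary rule. By (9), $\Psi_j\le2N$. Moreover $\Psi_j$ depends only on the $Y_u$ with $2^{j-1}\le u<2^{j+1}$. Write $\Psi_j^\sigma$ for $\Psi_j$ evaluated at the shifted sequence $(Y_{\sigma+u})_u$.

**Lemma 8.1.** *For every past and $r\le j\le L$,*
$$2^{1-j}\sum_{i=r}^{j-1}\ \sum_{-2^{i-1}<\sigma<2^{j-1}}\mathbb E\Psi_i^\sigma\le R^2\sqrt L .$$

*Proof.* Take $H=2R2^j$. Fix $(i,\sigma)$ and count time from $\sigma$. Let $F$ be the event that $2D_u>u$ for some $u\in[2^i,2R2^i[$, and let $e_{i,\sigma}$ be the expected number of such $u$.

Define $\Delta'_t$ as $\Delta_t$, but with the true rule. The two rules agree until some $u$ has $2D_u>u$. So, for $2^i\le t<2^{i+1}$ and $F^*=\sup_u\mathbb P(F|Y_{<u})$,
$$\Delta_t\le\Delta'_t+2F^*,\qquad\psi_t\le\mathbb E[\chi_t\Delta_t|Y_{<t}]+\mathbb P(2D_t>t|Y_{<t}).$$

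Doob's inequality gives $\mathbb E(F^*)^2\le4e_{i,\sigma}$. The sum $\sum_t\chi_t$ is dominated by a sum of independent indicators of total mean at most $2N$, so its second moment is at most $9N^2$. Pinsker's inequality gives $\sum_t\mathbb E(\Delta'_t)^2\le I_{i,\sigma}/2$, where $I_{i,\sigma}=\sum_tI(Y_t;\mathcal T_t|Y_{<t})$. By the Cauchy–Schwarz inequality,
$$\mathbb E\Psi_i^\sigma\le e_{i,\sigma}+12N\sqrt{e_{i,\sigma}}+\sqrt{NI_{i,\sigma}} .$$

Each $u$ lies in at most $r+1$ ranges $[2^i,2R2^i[$, so (9) gives $\sum e_{i,\sigma}\le2(r+1)HN$. By (11),
$$\sum I_{i,\sigma}\le\sum_{i\ge r}2^i\,\mathcal I(2^{i-r})\le4RHN\log(1/\epsilon).$$
There are at most $L2^j$ pairs $(i,\sigma)$. A second use of Cauchy–Schwarz bounds the quantity in the statement by $O(N^2R\sqrt L)$, which is at most $R^2\sqrt L$. ∎

The next lemma allows a different past at each scale. This is possible because (10) compares all pasts with the single law $Q$.

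**Lemma 8.2.** *Let $\beta_j$ be the supremum of $\mathbb E\Psi_j$ over all pasts. Then $\sum_{j=r}^L\beta_j\le L/R^2$.*

*Proof.* On sequences $(Y_u)_{u\ge0}$, define
$$\phi_j=2^{1-j}\sum_{0\le s<2^{j-1}}\Psi_j^{-s},\qquad S_j=\Big\{\sum_{r\le i<j}\phi_i\le R^5\sqrt L\Big\}.$$
Since $\phi_j\le2N$, we have pointwise
$$\sum_j\phi_j\mathbf 1_{S_j}\le2R^5\sqrt L.\tag{12}$$

Fix $j$ and a past, and put $n=2^{j-1}$ and $H=4n$. Let $S_j^s$ be the event that $(Y_{s+u})_{u\ge0}\in S_j$. By Lemma 8.1 and Markov's inequality,
$$\frac1n\sum_{0\le s<n}\mathbb P(S_j^s\text{ fails})\le R^{-3}.$$

Next,
$$\frac1n\sum_{0\le s<n}\xi_s\le W:=\sum_{0\le t<4n}\frac{(2D_t)\wedge n}{n}.$$
The terms of $W$ lie in $[0,1]$ and have conditional means at most $2N/n$. Hence $\mathbb Ee^W\le e^{14N}$, and $\mathbb P(W>60N)\le e^{-46N}\le R^{-3}$. When $W\le60N$, at least half of the $s<n$ have $\xi_s\le120N$.

Both $\Psi_j$ and $S_j^s$ depend only on $Y_s^{H-1}$. So (10) gives
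$$\mathbb E\Psi_j\le\frac{6N}{R^3}+\frac2n\sum_{0\le s<n}\mathbb E[\Psi_j;\,S_j^s,\ \xi_s\le120N]\le\frac{6N}{R^3}+2\epsilon^{-120N}\,\mathbb E_Q[\phi_j;S_j].$$
The right side does not depend on the past. By (12),
$$\sum_j\beta_j\le6NLR^{-3}+4\epsilon^{-120N}R^5\sqrt L\le L/R^2,$$
since $R^7\le e^{107N}$ and $\sqrt L\ge e^{120N}\epsilon^{-120N}$. ∎

### 8.4. A coupling

Fix $l\ge1$ and $f:\mathbb N^l\to[0,1]$. For two chains $Y,Y'$ following the true rule, the *discrepancy* of a time interval is the sum over it of $f(Y_{t-l+1}^t)-f((Y')_{t-l+1}^t)$.

Put $J=\lfloor L/r\rfloor-1$. A *cycle* starts from two arbitrary pasts and goes through stages $0,1,\ldots,J$, stopping at the first failure. Stage $a$ aims at making the last $R^{a+1}$ values of the two chains agree. Call $a\ge1$ *good* if $\sum_{j=ra}^{ra+r}\beta_j\le1/R$, and *bad* otherwise. By Lemma 8.2, at most $2L/R$ stages are bad.

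*Stage $0$ and bad stages.* Use the same variables for both chains, and declare failure at the first disagreement. If the last $n$ values agree, the next ones agree with probability at least $\max(\epsilon,1-N/n)$. So a bad stage succeeds with probability at least $R^{-4N}$, and stage $0$ with probability at least $\epsilon^{2N}R^{-4N}$. The discrepancy of such a stage has modulus at most $l$.

**Lemma 8.3.** *Let $a$ be good, and suppose that the last $n=R^a$ values agree. There is a coupling, of duration $T\le2Rn$ and discrepancy $\Sigma$, which succeeds at time $2Rn$ with probability at least $R^{-1/2}$ and satisfies*
$$|\mathbb E\Sigma|\le l+\eta\,\mathbb ET,\qquad\eta:=(10+4l)Ne^{2N}/R .$$

*Proof.* Count time from the start of the stage. On $[0,n[$, use the same variables and stop at the first disagreement. The event $F$ that none occurs has probability at least $(1-N/n)^n\ge e^{-2N}$. On $F$, sample both chains on $[n,2Rn[$ so that their windows on $[Rn,2Rn[$ are maximally coupled.

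Given $\mathcal F_n$, let $P_\tau$ be the law of the first chain when it follows the true rule on $[n,\tau[$ and the auxiliary rule afterwards. For $n\le t<\tau<2Rn$, we compare $P_{t+1}$ with $P_t$ on the coordinates $[\tau,2Rn[$.

At time $t$, the probabilities that the two rules give to $y$ are equal if $\ell(y)\le t/2$. In any case they differ by at most $1/\epsilon$ times the auxiliary one. Hence the distance is at most $\epsilon^{-1}\mathbb E[\psi_t|\mathcal F_n]$ if $t+t/R\le\tau$. There are at most $\tau/R$ other values of $t$, and each contributes at most $2N/t\le4N/\tau$. So, on $[\tau,2Rn[$,
$$\|P_\tau-P_n\|\le\zeta:=\epsilon^{-1}\sum_{n\le t<2Rn}\mathbb E[\psi_t|\mathcal F_n]+\frac{4N}R.\tag{13}$$
As $a$ is good, $\mathbb E[\zeta;F]\le5N/R$. Define $P'_\tau$ and $\zeta'$ likewise for $Y'$. On $F$ we have $P_n=P'_n$ from time $n$ on, because the auxiliary rule reads no negative time.

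On $[\tau,\tau+l[$, the true law is within $2Nl/R$ of $P_\tau$. Thus on $F$ each time in $[n+l-1,2Rn[$ contributes at most $\zeta+\zeta'+4Nl/R$ to $|\mathbb E[\Sigma|\mathcal F_n]|$. The earlier times contribute at most $l$ in total. Since $\mathbb ET\ge2Rn\,e^{-2N}$, the bound on $\mathbb E\Sigma$ follows.

Let $S$ be the set of windows $(y_t)_{Rn\le t<2Rn}$ with $\ell(y_t)\le t/2$ for all $t$. The true law and $P_{Rn}$ give the same mass to each element of $S$. By (9), $P_n(S)\ge e^{-4N}$. By (13), on $F$ the two true laws of the window have a common part of mass at least $e^{-4N}-\zeta-\zeta'$. The probability of success is therefore at least $e^{-6N}-10N/R\ge R^{-1/2}$. ∎

### 8.5. Proof of the theorem

All stages of a cycle succeed with probability at least
$$\epsilon^{2N}R^{-4N}\cdot R^{-J/2}\cdot R^{-8NL/R}\ge R^{-3J/4}.$$
In that case the cycle lasts at least $R^J$. Its duration $T$ and discrepancy $\Sigma$ therefore satisfy, uniformly in the two pasts, $\mathbb ET\ge R^{J/4}$ and
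$$|\mathbb E\Sigma|\le(J+1)l+\eta\,\mathbb ET\le\eta_N\,\mathbb ET,$$
where $\eta_N\to0$ as $N\to\infty$.

Run cycles one after another. The length of each jointly sampled block is fixed before it is drawn, so each chain follows the true rule. Cycles have bounded length, so the expected discrepancy of $[0,n[$ has modulus at most $\eta_Nn+O_N(1)$.

Draw the initial pasts from the gap sequences of two stationary compatible chains. Letting $n\to\infty$ and then $N\to\infty$ shows that $f$ has the same mean under both. As $f$ is arbitrary, the chains coincide. Existence follows from Observation 2.1. Call the resulting law $\mu$.

It remains to sample from $\mu$. Let $\mathcal P_n$ be the polytope of probabilities on $A^n$ whose two marginals on $A^{n-1}$ agree and which satisfy the conditions of Observation 2.1 for $u\in A^{n-1}$. For $z\in A^l$ and $n\ge l$, let $\mu_n(z)$ be the minimum over $\mathcal P_n$ of the probability of the prefix $z$. Put $\mu_{l-1}=0$.

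Each $\mu_n(z)$ is the value of a finite linear program, and it is nondecreasing in $n$. Any diagonal limit of elements of the $\mathcal P_n$ is stationary and compatible, so $\mu_n(z)\uparrow\mu(z)$. For $n=l,l+1,\ldots$, lay consecutively in $[0,1[$ intervals labelled $z$ of lengths $\mu_n(z)-\mu_{n-1}(z)$. Stop when a given uniform variable is covered. This happens a.s. after finitely many steps, and the label has law $\mu$ on $A^l$. ∎

## 9. Final comments and references

The CFTP method is due to Propp and Wilson (1996), and the renewal structure in Lemma 5.1 comes from Comets, Fernández and Ferrari (2002). The series in Theorem 4.1 has the form of the covering criterion of Shepp (1972). The example in Section 5.3 is a relative of the reverse firework process; see Gallo, Garcia, Junior and Rodríguez (2014).

Majority rules were used to break uniqueness by Bramson and Kalikow (1993), and with a hierarchy of markers by Berger, Hoffman and Sidoravicius (2018). The control of errors scale by scale in Lemma 7.1 is in the spirit of Gács (2001). The sampler in Section 8.5 rests on the known principle that a unique invariant measure is computable; see Galatolo, Hoyrup and Rojas (2011).

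We have not determined the exact threshold for uniqueness when $\#(A\setminus\mathcal E)\le1$. It is located here within a factor $O(\log k)$ in general, and within a constant factor in the setting of Theorem 4.4. The sampler in that theorem is not a CFTP algorithm, and we do not know whether one always exists there.
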